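\documentclass[11pt,a4paper]{article}
\usepackage[margin=25mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=2.5em,itemsep=0.2em}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Hs}{\mathcal H}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\qq}{\mathfrak q}
\newcommand{\av}{\operatorname{av}}
\newcommand{\essinf}{\operatorname*{ess\,inf}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Pressureless flow with a nonlinear velocity law:\\
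interval averages and a short proof of well-posedness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cao, Huang and Tang recently proved global existence, uniqueness and $W_\infty$ stability of entropy solutions to
\[
 \partial_t\rho+\partial_x(\rho f(u))=0,\qquad
 \partial_t(\rho u)+\partial_x(\rho uf(u))=0,
\]
for $f\in C^1(\R)$ with $f'>0$, measure-valued mass and bounded velocity. We give a short, self-contained proof of their full theorem. It rests on two inequalities that bound a position at time $t$ in terms of an initial position and the average of the initial velocity over an interval of mass labels. For a single flow, they yield the Oleinik condition and the no-splitting property, so that existence reduces to a monotonicity argument for finite particle systems. For two flows, they show that a maximal position gap exceeding the asserted bound is attained on a whole interval of labels, where it can be differentiated directly. The proof needs no variational scheme, no $BV$ estimate for the velocity, no superposition principle and no short-time analysis of collisions.
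\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:intro}

This paper concerns the initial value problem for the system
\begin{equation}\label{eq:system}
 \partial_t\rho+\partial_x(\rho f(u))=0,\qquad
 \partial_t(\rho u)+\partial_x(\rho uf(u))=0
 \quad\text{in }\R\times(0,\infty),
\end{equation}
where
\begin{equation}\label{eq:law}
 f\in C^1(\R),\qquad f'>0.
\end{equation}
The unknowns are a nonnegative measure $\rho_t$ and a physical velocity $u$. Matter travels at the transport velocity $f(u)$, and $f(u)=u$ gives the pressureless Euler equations.

When atoms collide, their physical velocities are averaged first and $f$ is applied afterwards. Unless $f$ is affine, a collision can therefore change the speed of the centre of mass. The position of a cluster then depends on its history, and the explicit formulas of the classical theory fail \cite[Proposition 3.3]{CHT}. Cao, Huang and Tang \cite[Theorem 1.2]{CHT} nevertheless proved that \eqref{eq:system} is well posed for measure data. Our purpose is to prove their theorem by a much shorter route, based on two inequalities that survive from the classical formulas.

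\subsection{Previous work and contribution}\label{sec:previous}

For $f(u)=u$, global solutions were obtained by E, Rykov and Sinai \cite{ERS} and by Brenier and Grenier \cite{BG}. Huang and Wang \cite{HW} showed that the Oleinik condition and initial continuity of the energy select a unique solution. The description of the flow by conditional expectations is due to Dermoune \cite{Der}, and Hynd \cite{Hynd} solved the resulting equation by particle approximation. Monotone maps of the mass variable were used systematically in \cite{NS,BGSW}. Two recent uniqueness proofs, by Hynd and Kim \cite{HK} and by De~la~cruz, Mondal and Neves \cite{DMN}, first attach a Lagrangian flow to an arbitrary entropy solution, as we do. Both concern a transport velocity that is linear in $u$.

For nonlinear $f$, existence with bounded initial density goes back to Huang \cite{Huang}. The only proof of Theorem~\ref{thm:main} known to us is the original one in \cite{CHT}. There, solutions come from a Bregman minimization scheme, with a discrete Oleinik estimate and a Fr\'echet--Kolmogorov compactness argument. The Lagrangian representation uses the superposition principle. Stability is the longest part: the maximal gap between two flows is differentiated forward in time along all nearly maximizing sequences of labels. This calls for one-sided velocity traces, a study of contacts that carry no mass, expansions of trajectories through their first capture by a cluster, and a case analysis for right, left and endpoint traces.

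Our main contribution is Lemma~\ref{lem:max}, which makes that analysis unnecessary. At each time, either the desired estimate already holds, or the maximal gap is attained on an interval of labels. The second simplification is to derive the Oleinik condition from the Lagrangian equation itself. The approximate solutions then need no estimate beyond their speed bound.

Several ingredients are taken from \cite{CHT}, and all of them are proved again below. The most important is the monotonicity of cumulative momentum along straight lines \cite[Lemma 4.8]{CHT}. Our Lemma~\ref{lem:position} is a Lagrangian form of it, and related inequalities at atoms appear in the proof of the compression property \cite[Theorem 4.9]{CHT}. We also borrow the spatial penalty and the comparison of two overlapping clusters \cite[Section 5.3]{CHT}, the envelope that extends the velocity to vacuum \cite[Lemma 3.13]{CHT}, and the plan of the representation argument \cite[Section 4.1]{CHT}. Two further tools are classical: Minty's monotonicity method \cite{Minty}, in the form used for doubly nonlinear equations \cite{CV}, and the differentiation of a maximum at a single maximizer, as in \cite{CE}. No novelty is claimed for the elementary facts in Section~\ref{sec:prelim} and Lemma~\ref{lem:quantile}.

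\subsection{Main results}\label{sec:results}

The data are a nonnegative measure $\rho_0$ on $\R$ and a function $u_0\in L^\infty(\rho_0)$ with
\begin{equation}\label{eq:data}
 0<M:=\rho_0(\R)<\infty,\qquad \int x^2\dd\rho_0<\infty,\qquad
 \|u_0\|_{L^\infty(\rho_0)}\le R,
\end{equation}
where $R>0$ is fixed. Let $c_f$ and $C_f$ be the minimum and maximum of $f'$ on $[-R,R]$, and let $V_*$ be the maximum of $|f|$ there. The solution class is that of \cite[Definition 1.1]{CHT}.

\begin{definition}[Entropy solution]\label{def:entropy}
Let $(\rho_t)_{0\le t\le T}$ be a narrowly continuous family of nonnegative measures of mass $M$, and let $u$ be jointly measurable with $|u|\le R$. The pair $(\rho,u)$ is an entropy solution on $[0,T]$ if the following hold.
\begin{enumerate}
\item For every $\phi\in C_c^1(\R\times[0,T))$,
\begin{align}
 \int_0^T\!\!\int(\phi_t+f(u)\phi_x)\dd\rho_t\dd t
 +\int\phi(\cdot,0)\dd\rho_0&=0,\label{eq:mass}\\
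 \int_0^T\!\!\int(\phi_t+f(u)\phi_x)\,u\dd\rho_t\dd t
 +\int\phi(\cdot,0)\,u_0\dd\rho_0&=0.\label{eq:momentum}
\end{align}
\item Some Borel function $b$, equal to $f(u)$ almost everywhere for $\rho_t\dd t$, satisfies the Oleinik condition
\begin{equation}\label{eq:OSL}
 b(y,t)-b(x,t)\le(y-x)/t\qquad\text{for a.e. }t\text{ and all }x<y.
\end{equation}
\item There is a set $G\subset(0,T)$ of full measure such that
\begin{equation}\label{eq:energy}
 \lim_{G\ni t\to0}\int\varphi\,u(\cdot,t)^2\dd\rho_t=\int\varphi\,u_0^2\dd\rho_0
 \qquad\text{for all }\varphi\in C_b(\R).
\end{equation}
\end{enumerate}
The solution is global if it is an entropy solution on every $[0,T]$.
\end{definition}

The \emph{canonical momentum} $\qq_t$ is the narrowly continuous family of signed measures that equals $u\rho_t$ for almost every $t$. There is at most one such family, and its existence is part of Theorem~\ref{thm:representation}. The convention of \cite{CHT} that $u\rho_t=\qq_t$ for all $t\in G$ is met by deleting a null set from $G$.

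The quantile of a finite nonnegative measure $\mu$ is the right-continuous function
\[
 X_\mu(a)=\inf\{x:\mu((-\infty,x])>a\},\qquad 0<a<\mu(\R),
\]
of the mass label $a$. A \emph{positive fibre} of a nondecreasing function $X$ is a maximal nonempty open interval on which $X$ is constant. Let $\Hs_X$ be the closed subspace of $L^2$ formed by the Borel functions of $X$, and let $P_X=\mathbb E[\,\cdot\mid X]$ be the orthogonal projection onto it. Finally, the $W_\infty$ distance of two probability measures is the infimum, over their couplings, of the essential supremum of $|x-y|$.

\begin{theorem}[Global well-posedness; Cao--Huang--Tang]\label{thm:main}
Assume \eqref{eq:law} and \eqref{eq:data}, and put $X_0=X_{\rho_0}$, $U_0=u_0\circ X_0$.

\textup{(a)} There is a global entropy solution. It is unique: the data determine $\rho_t$ and $\qq_t$ for every $t\ge0$, and $u$ almost everywhere for $\rho_t\dd t$. It satisfies
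\begin{equation}\label{eq:moment}
 \Bigl(\int x^2\dd\rho_t\Bigr)^{1/2}
 \le\Bigl(\int x^2\dd\rho_0\Bigr)^{1/2}+\sqrt M\,V_*t.
\end{equation}

\textup{(b)} If $(\widetilde\rho,\widetilde u)$ is the solution for other data with the same $M$, $R$ and $f$, then for all $t\ge0$
\begin{equation}\label{eq:stability}
 W_\infty\Bigl(\frac{\rho_t}M,\frac{\widetilde\rho_t}M\Bigr)
 \le W_\infty\Bigl(\frac{\rho_0}M,\frac{\widetilde\rho_0}M\Bigr)
 +C_ft\,\|U_0-\widetilde u_0\circ X_{\widetilde\rho_0}\|_{L^\infty(0,M)}.
\end{equation}

\textup{(c)} Given any entropy solution, let $X(t)=X_{\rho_t}$ and $p_X(t)=P_{X(t)}U_0$. At every time,
\begin{equation}\label{eq:push}
 \rho_t=X(t)_\#\dd a,\qquad \qq_t=X(t)_\#(U_0\dd a),\qquad
 \frac{\mathrm d\qq_t}{\mathrm d\rho_t}\circ X(t)=p_X(t),
\end{equation}
and at almost every time $\partial_tX=f(p_X)$ in $L^2(0,M)$. Fibres do not split: for $0\le s\le t$, each positive fibre of $X(s)$ lies in a positive fibre of $X(t)$. Two solutions with equal data have the same map $X$ at all labels and all times.
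\end{theorem}

\begin{remark}[Further information given by the proof]
The second moment serves only to make \eqref{eq:moment} finite and to place $X(t)$ in $L^2$. Existence, uniqueness and \eqref{eq:stability} hold without it. Moreover, Theorem~\ref{thm:comparison} is a one-sided comparison principle for all monotone solutions of $\partial_tX=f(P_XU_0)$, with no entropy or stickiness hypothesis.
\end{remark}

\subsection{Construction and proof strategy}\label{sec:strategy}

\emph{Bounding positions by interval averages.} Suppose that the labels to the left of a point $x$ at time $t$ are those in $(0,m)$. For $c>m$ we show that
\[
 x\le X_0(c-)+tf\Bigl(\frac1{c-m}\int_m^cU_0\dd a\Bigr),
\]
and there is a matching lower bound for $c<m$. When $f(u)=u$, the variational principle of \cite{ERS} gives this with the mean of $X_0$ over $(m,c)$ in place of $X_0(c-)$. The difference is at most the oscillation of $X_0$ on the interval.

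\emph{Comparing two flows.} We apply the upper bound to one flow and the lower bound to the other, on the same interval. If the maximal gap is not attained on an interval of labels, we can let this interval shrink to one side of a point. The oscillation then disappears and the stability estimate follows at once. Otherwise, the maximum is attained on the left end of a cluster of the first flow and on the right end of a cluster of the second. The velocities of these clusters can be compared, which bounds the derivative of the gap.

Section~\ref{sec:prelim} fixes the Lagrangian setting. Section~\ref{sec:existence} proves the position bounds and existence, Section~\ref{sec:structure} proves part (c), and Section~\ref{sec:comparison} proves stability and uniqueness.

\emph{Notation.} We write $\av_IU=|I|^{-1}\int_IU\dd a$. The norm $\|\cdot\|$ and the product $\ip\cdot\cdot$ are those of $L^2$ in the label. A prefix or suffix of an open interval is a nonempty open subinterval with the same left or right endpoint, respectively.

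\section{Lagrangian preliminaries}\label{sec:prelim}

Definition~\ref{def:entropy} involves $f$ only on $[-R,R]$. We modify $f$ outside this interval so that $c_f\le f'\le C_f$ on $\R$, and set $g=f^{-1}\colon\R\to\R$. Let $\kappa\colon[-\infty,\infty]\to[f(-R),f(R)]$ be the truncation map. It is nondecreasing and $1$-Lipschitz on $\R$, so $\kappa\circ b$ satisfies \eqref{eq:OSL} whenever $b$ does.

\subsection{Quantiles and conditional expectations}

A finite, nondecreasing, right-continuous function of the label is the quantile of its own image measure. For measures of mass $M$,
\begin{equation}\label{eq:Winfty}
 W_\infty(\mu/M,\nu/M)=\sup_{0<a<M}|X_\mu(a)-X_\nu(a)|.
\end{equation}
Indeed, coupling the two quantiles gives one inequality. Conversely, a coupling with $|x-y|\le d$ gives $\mu((-\infty,x])\le\nu((-\infty,x+d])$ for all $x$. Hence $X_\nu\le X_\mu+d$, and the roles of $\mu$ and $\nu$ can be exchanged.

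\begin{lemma}[Conditional averages]\label{lem:projection}
Let $X\colon(0,M)\to\R$ be nondecreasing.
\begin{enumerate}
\item An $L^2$ function lies in $\Hs_X$ exactly when it is a.e.\ constant on each positive fibre. Thus $P_XU=\av_IU$ on each positive fibre $I$, and $P_XU=U$ a.e.\ elsewhere.
\item If $X_n\to X$ a.e.\ and $W\in\Hs_X$, then $P_{X_n}W\to W$ in $L^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
There are countably many positive fibres. A label $a$ that lies in none of their closures is recovered from its position by $a=|\{X<X(a)\}|$. A function that is constant on each positive fibre is therefore a.e.\ a Borel function of $X$. The converse is clear, and (i) follows.

For $\zeta\in C_b(\R)$ we have $\|W-P_{X_n}W\|\le\|W-\zeta(X_n)\|\to\|W-\zeta(X)\|$. The limit can be made arbitrarily small because $C_b(\R)$ is dense in $L^2(X_\#\dd a)$. This proves (ii).
\end{proof}

\subsection{Monotone paths and Lagrangian solutions}

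A \emph{monotone path} is a function $Z\colon(0,N)\times[0,T]\to\R$ that is nondecreasing and right-continuous in the label and $V_*$-Lipschitz in time. It is jointly Borel. By Fubini's theorem its time derivative $\dot Z$ exists at almost every $(a,t)$. We set $\dot Z=0$ elsewhere, which gives a Borel function.

Given a bounded Borel field $b$, we say that measures $\mu_t$ \emph{solve the continuity equation} with datum $\mu_0$ if
\begin{equation}\label{eq:CE}
 \int_0^T\!\!\int(\phi_t+b\phi_x)\dd\mu_t\dd t+\int\phi(\cdot,0)\dd\mu_0=0
 \qquad\text{for all }\phi\in C_c^1(\R\times[0,T)).
\end{equation}

\begin{lemma}[Velocities and images of monotone paths]\label{lem:paths}
Let $Z$ be a monotone path.
\begin{enumerate}
\item For almost every $t$, the difference quotients of $Z$ at $t$ converge to $\dot Z(t)$ in $L^2$, and $\dot Z(t)\in\Hs_{Z(t)}$.
\item For $w\in L^\infty(0,N)$, the measures $\mu_t=Z(t)_\#(w\dd a)$ are narrowly continuous. If $\dot Z=b(Z,t)$ almost everywhere, they satisfy \eqref{eq:CE}.
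\end{enumerate}
\end{lemma}

\begin{proof}
Take $t\in(0,T)$ at which $Z(a,\cdot)$ is differentiable for almost every $a$. Dominated convergence gives the $L^2$ limit. If two such labels $a<a'$ share a position at time $t$, then $Z(a',\cdot)-Z(a,\cdot)\ge0$ has a minimum at $t$, so the two derivatives agree. Now Lemma~\ref{lem:projection}(i) gives (i).

Narrow continuity follows from dominated convergence. To obtain \eqref{eq:CE}, integrate $\frac{\mathrm d}{\mathrm dt}\phi(Z(a,t),t)$ against $w(a)\dd t\dd a$.
\end{proof}

\begin{definition}[Lagrangian solution]\label{def:lagrangian}
Let $X_0\colon(0,M)\to\R$ be nondecreasing and right-continuous, and let $U_0\in\Hs_{X_0}$ with $|U_0|\le R$. A Lagrangian solution with data $(X_0,U_0)$ is a monotone path $X$ with $X(0)=X_0$ and
\begin{equation}\label{eq:flow}
 \dot X(t)=f(p_X(t))\quad\text{for a.e. }t,\qquad\text{where }p_X(t):=P_{X(t)}U_0.
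\end{equation}
\end{definition}

\section{Particle construction}\label{sec:existence}

We first solve \eqref{eq:flow}. We then derive from this equation the properties needed to produce an entropy solution.

\subsection{Compactness and identification of the limit}

\begin{proposition}[Existence of a Lagrangian solution]\label{prop:existence}
For all data as in Definition~\ref{def:lagrangian}, there is a Lagrangian solution defined for all $t\ge0$.
\end{proposition}

\begin{proof}
\emph{Step 1. Finitely many particles.} Let $X_0^n$ be the truncation of $\lfloor nX_0\rfloor/n$ to $[-n,n]$. This is a nondecreasing right-continuous function with finitely many values, and $X_0^n\to X_0$ pointwise. Move each of its level intervals $I$ with speed $f(\av_IU_0)$ until two of them first meet. Merge those that have met, and repeat. After finitely many mergers we have a monotone path $X^n$ on $[0,\infty)$ such that
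\[
 \dot X^n(t)=f(p_n(t)),\qquad p_n(t)=P_{X^n(t)}U_0,
\]
except at finitely many times.

\emph{Step 2. A limit path.} By the Arzel\`a--Ascoli theorem and a diagonal argument, we may assume that $X^n(r,\cdot)$ converges locally uniformly for each rational label $r$. Put
\[
 X(a,t)=\inf_{r\in\mathbb Q\cap(a,M)}\ \lim_{n\to\infty}X^n(r,t).
\]
This is a monotone path with $X(0)=X_0$. By monotonicity, $X^n(t)\to X(t)$ at every continuity point of $X(t)$, hence almost everywhere. The time derivatives are uniformly bounded, so $\dot X^n\rightharpoonup\dot X$ in $L^2((0,M)\times(0,T))$ for each $T$.

\emph{Step 3. The equation.} Lemma~\ref{lem:projection}(ii) gives, at every time,
\begin{equation}\label{eq:weak-average}
 \ip{U_0-p_n(t)}W=\ip{U_0}{W-P_{X^n(t)}W}\longrightarrow0
 \qquad(W\in\Hs_{X(t)}).
\end{equation}
Set $p=g(\dot X)$. By Lemma~\ref{lem:paths}(i), both $\dot X(t)$ and $p(t)$ lie in $\Hs_{X(t)}$ for almost every $t$. Since $\ip{U_0-p_n}{f(p_n)}=0$,
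\begin{align*}
 c_f\int_0^T\|p_n-p\|^2\dd t
 &\le\int_0^T\ip{p_n-p}{\dot X^n-\dot X}\dd t\\
 &=\int_0^T\ip{U_0-p}{\dot X^n-\dot X}\dd t+\int_0^T\ip{U_0-p_n}{\dot X}\dd t.
\end{align*}
The first term on the last line tends to zero by weak convergence. The second does so by \eqref{eq:weak-average} and dominated convergence. Along a subsequence, therefore, $p_n(t)\to p(t)$ in $L^2$ for almost every $t<T$. At such times \eqref{eq:weak-average} shows that $U_0-p(t)$ is orthogonal to $\Hs_{X(t)}$. Hence $p(t)=P_{X(t)}U_0$ for almost every $t$.
\end{proof}

\subsection{Position bounds from interval averages}

In this subsection $X$ is any Lagrangian solution. Define
\[
 m_t^-(x)=|\{a:X(a,t)<x\}|,\qquad m_t^+(x)=|\{a:X(a,t)\le x\}|.
\]
The limits $X_0(0+)=-\infty$ and $X_0(M-)=+\infty$ are allowed below. An inequality that contains one of them is trivially true.

\begin{lemma}[Position bounds]\label{lem:position}
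Let $t>0$, $x\in\R$ and $m\in\{m_t^-(x),m_t^+(x)\}$. Then
\begin{align}
 x&\le X_0(c-)+tf\bigl(\av_{(m,c)}U_0\bigr)&&\text{if }m<c\le M,\label{eq:upper}\\
 x&\ge X_0(c+)+tf\bigl(\av_{(c,m)}U_0\bigr)&&\text{if }0\le c<m.\label{eq:lower}
\end{align}
\end{lemma}

\begin{proof}
Let $\theta\in\R$, and let $h\in C^1(\R)$ be nonincreasing with $h$ and $h'$ bounded. For almost every $s$,
\[
 \frac{\mathrm d}{\mathrm ds}\int_0^M(U_0-\theta)\,h\bigl(X-sf(\theta)\bigr)\dd a
 =\int_0^M(p_X-\theta)\bigl(f(p_X)-f(\theta)\bigr)\,h'\bigl(X-sf(\theta)\bigr)\dd a\le0.
\]
Here $U_0$ could be replaced by $p_X$ because the remaining factor lies in $\Hs_{X(s)}$.

Given $x,y\in\R$, choose $\theta=g((x-y)/t)$, integrate over $0<s<t$, and let $h$ tend boundedly to the indicator function of $(-\infty,y)$. With an oriented integral, the result is
\begin{equation}\label{eq:oriented}
 \int_m^c\Bigl[U_0-g\Bigl(\frac{x-y}t\Bigr)\Bigr]\dd a\ge0
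\end{equation}
for $m=m_t^-(x)$ and $c=m_0^-(y)$. Since $x$ and $y$ are independent, we may approach either or both from the right. Thus \eqref{eq:oriented} holds for all four choices $m=m_t^\pm(x)$, $c=m_0^\pm(y)$.

Between $m_0^-(y)$ and $m_0^+(y)$ the function $U_0\in\Hs_{X_0}$ is constant, so the integral is affine in $c$ there. Hence \eqref{eq:oriented} holds whenever $m_0^-(y)\le c\le m_0^+(y)$. For a given $c$, this condition is met by each finite one-sided limit $y=X_0(c\pm)$. Dividing by $c-m$ and applying $f$ gives \eqref{eq:upper} and \eqref{eq:lower}.
\end{proof}

\begin{corollary}[Compression, Oleinik inequality and no-splitting]\label{cor:structure}
Every Lagrangian solution has the following properties.
\begin{enumerate}
\item Let $I$ be a positive fibre of $X(t)$, $t>0$. Then $\av_KU_0\ge\av_IU_0$ for each prefix $K$ of $I$, and $\av_KU_0\le\av_IU_0$ for each suffix $K$.
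\item Put $\xi=X-t\dot X$. For almost every $t$, the function $\xi(\cdot,t)$ is nondecreasing outside a null set.
\item For $0\le s<t$, the function $X(t)$ is constant on each positive fibre of $X(s)$.
\end{enumerate}
\end{corollary}

\begin{proof}
(i) Let $I=(\alpha,\beta)$ have position $x$, so that $\alpha=m_t^-(x)$ and $\beta=m_t^+(x)$. For $c\in I$, Lemma~\ref{lem:position} gives
\[
 X_0(c+)+tf(\av_{(c,\beta)}U_0)\le x\le X_0(c-)+tf(\av_{(\alpha,c)}U_0).
\]
Hence $\av_{(c,\beta)}U_0\le\av_{(\alpha,c)}U_0$, and $\av_IU_0$ lies between these two numbers.

(ii) Fix a time at which \eqref{eq:flow} holds. On a positive fibre $(\alpha,\beta)$, the choices $(m,c)=(\beta,\alpha)$ and $(m,c)=(\alpha,\beta)$ give $X_0(\alpha+)\le\xi\le X_0(\beta-)$, and $\xi$ is a.e.\ constant there. Almost every other label $a$ satisfies $m_t^\pm(X(a,t))=a$ and $\dot X(a,t)=f(U_0(a))$, and is both a Lebesgue point of $U_0$ and a continuity point of $X_0$. For such $a$, letting $c\to a$ in \eqref{eq:upper} and \eqref{eq:lower} gives $\xi(a,t)=X_0(a)$. Since $X_0$ is nondecreasing, (ii) follows.

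(iii) We have $\partial_t(X/t)=-\xi/t^2$ almost everywhere. By (ii) and Fubini's theorem, the ratio $[X(a',t)-X(a,t)]/t$ is nonincreasing in $t>0$ for almost every pair $a<a'$. If $s>0$, the function $X(t)$ is therefore a.e.\ constant on each positive fibre of $X(s)$, and it is constant there by monotonicity.

Now let $s=0$, and let $J$ be a positive fibre on which $X_0=y$ and $U_0=w$. Suppose that $X(a,t)<X(a',t)$ for some $a,a'\in J$. Every $x$ strictly between these positions has $m=m_t^-(x)\in[a,a']\subset J$. Taking $c\in J$ on either side of $m$ in Lemma~\ref{lem:position} gives $x=y+tf(w)$. This cannot hold for an interval of values of $x$.
\end{proof}

\subsection{Eulerian reconstruction and global existence}

\begin{proof}[Proof of the existence assertion in Theorem~\ref{thm:main}]
Let $X$ be given by Proposition~\ref{prop:existence} for $X_0=X_{\rho_0}$ and $U_0=u_0\circ X_0$. The measures $\rho_t=X(t)_\#\dd a$ and $\qq_t=X(t)_\#(U_0\dd a)$ are narrowly continuous and start from $\rho_0$ and $u_0\rho_0$. The bound $|X(t)-X_0|\le V_*t$ gives \eqref{eq:moment}.

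\emph{The velocity field.} With $\xi=X-t\dot X$ and $t>0$, define
\[
 \eta(x,t)=\essinf_{\{a:\,X(a,t)\ge x\}}\xi(a,t),\qquad
 b(x,t)=\kappa\Bigl(\frac{x-\eta(x,t)}t\Bigr),\qquad u=g(b),
\]
where the essential infimum over a null set is $+\infty$. These functions are Borel, because $\eta(x,t)<r$ exactly when $\{a:X(a,t)\ge x,\ \xi(a,t)<r\}$ has positive measure. Also $|u|\le R$. Since $\eta$ is nondecreasing in $x$, the field $b=f(u)$ satisfies \eqref{eq:OSL}.

Let $G$ be the set of times at which \eqref{eq:flow} and Corollary~\ref{cor:structure}(ii) hold. For $t\in G$, the number $\eta(X(a,t),t)$ is the essential right limit of $\xi(\cdot,t)$ at $m_t^-(X(a,t))$. This label is the left endpoint of the fibre if $a$ lies in a positive fibre, on which $\xi$ is a.e.\ constant. It equals $a$ for almost every other $a$. In both cases the limit is $\xi(a,t)$ for almost every $a$. Consequently,
\[
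 b(X(t),t)=\dot X(t),\qquad u(X(t),t)=p_X(t),\qquad u\rho_t=\qq_t\qquad(t\in G).
\]

\emph{The equations and the energy.} Lemma~\ref{lem:paths}(ii), with the weights $1$ and $U_0$, gives \eqref{eq:mass} and \eqref{eq:momentum}. By Lemma~\ref{lem:projection}(ii), $p_X(t)\to U_0$ in $L^2$ as $t\to0$. Hence $\int\varphi(X(t))p_X(t)^2\dd a\to\int\varphi(X_0)U_0^2\dd a$ for $\varphi\in C_b(\R)$, which is \eqref{eq:energy}.
\end{proof}

\section{Lagrangian structure of entropy solutions}\label{sec:structure}

We now show that every entropy solution comes from a Lagrangian solution. On the line, quantiles supply all the trajectories that are needed.

\subsection{Quantiles as trajectories}

\begin{lemma}[Motion of quantiles]\label{lem:quantile}
Let $b$ be Borel with $|b|\le V_*$. Let $(\mu_t)$ be a measurable family of nonnegative measures with uniformly bounded mass that satisfies \eqref{eq:CE}, and let $N=\mu_0(\R)>0$. Then there is a monotone path $Z$ on $(0,N)\times[0,T]$ such that $Z(t)=X_{\mu_t}$ for $t=0$ and for almost every $t$, and
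\[
 \dot Z(a,t)=b(Z(a,t),t)\qquad\text{for a.e. }(a,t).
\]
If $\mu$ is narrowly continuous, then $Z(t)=X_{\mu_t}$ for every $t$.
\end{lemma}

\begin{proof}
Let $\phi\in C^1(\R\times[0,T])$ be bounded with bounded derivatives. Test \eqref{eq:CE} with $\phi(x,t)\chi(x/n)\vartheta(t)$, where $\chi\in C_c^1(\R)$ equals $1$ near $0$ and $\vartheta\in C_c^1([0,T))$. The term containing $\chi'$ is $O(1/n)$. Letting $n\to\infty$ and varying $\vartheta$, we obtain
\begin{equation}\label{eq:integrated}
 \int\phi(\cdot,t)\dd\mu_t=\int\phi(\cdot,0)\dd\mu_0
 +\int_0^t\!\!\int(\phi_t+b\phi_x)\dd\mu_s\dd s\qquad\text{for a.e. }t.
\end{equation}

\emph{The speed bound.} Fix a smooth nondecreasing $h$ with $h=0$ on $(-\infty,0]$ and $h=1$ on $[1,\infty)$. Let $E$ be the set of times, including $0$, at which \eqref{eq:integrated} holds for $\phi=1$ and for all
\[
 \phi=h\bigl(k(x-y\mp V_*t)\bigr),\qquad k\in\mathbb N,\quad y\in\mathbb Q.
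\]
Then $E$ has full measure, and $\mu_t(\R)=N$ on $E$. For these functions $\phi_t+b\phi_x=k(b\mp V_*)h'$ has one sign. Letting $k\to\infty$ shows that $\mu_t((y+V_*t,\infty))$ is nonincreasing on $E$ and that $\mu_t((y-V_*t,\infty))$ is nondecreasing on $E$. For every label $a$, it follows that $X_{\mu_t}(a)-V_*t$ is nonincreasing and $X_{\mu_t}(a)+V_*t$ is nondecreasing on $E$. The quantiles therefore extend from $E$, by uniform limits, to a monotone path $Z$. If $\mu$ is narrowly continuous, the identity $Z(t)_\#\dd a=\mu_t$ extends to all times.

\emph{The velocity.} Let $\phi=\phi(x)$ be a primitive of $\zeta\in C_c(\R)$. The left side of \eqref{eq:integrated} agrees almost everywhere with the Lipschitz function $\int\phi(Z(t))\dd a$. Differentiation gives
\[
 \ip{\zeta(Z(t))}{\dot Z(t)-b(Z(t),t)}=0\qquad\text{for a.e. }t.
\]
Let $\zeta$ run through a countable uniformly dense subset of $C_c(\R)$. For almost every $t$, the function $\dot Z(t)-b(Z(t),t)$ is then orthogonal to $\Hs_{Z(t)}$. It also belongs to $\Hs_{Z(t)}$ by Lemma~\ref{lem:paths}(i), so it vanishes.
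\end{proof}

\subsection{Lagrangian representation}

\begin{theorem}[Entropy solutions are Lagrangian]\label{thm:representation}
Let $(\rho,u)$ be an entropy solution on $[0,T]$. Then $X(t)=X_{\rho_t}$ is a Lagrangian solution with data $X_0=X_{\rho_0}$, $U_0=u_0\circ X_0$. The canonical momentum exists, and \eqref{eq:push} holds at every time.
\end{theorem}

\begin{proof}
Replace $b$ by $\kappa\circ b$, so that $|b|\le V_*$, and $u$ by its Borel representative $g(b)$. This only requires deleting a null set from $G$. By Lemma~\ref{lem:quantile}, $X$ is a monotone path, and for almost every $t$
\begin{equation}\label{eq:XU}
 \dot X(t)=b(X(t),t)=f(U(t)),\qquad\text{where }U(t):=u(X(t),t)\in\Hs_{X(t)}.
\end{equation}

\emph{Averaging between positive times.} By \eqref{eq:mass} and \eqref{eq:momentum}, the nonnegative measures $\mu_t=(2R+u)\rho_t$ satisfy \eqref{eq:CE} with datum $(2R+u_0)\rho_0$. Let $Z$ be their path from Lemma~\ref{lem:quantile}. After deleting another null set, $Z(t)=X_{\mu_t}$ for all $t\in G$. Fix $s\in G$ and put
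\[
 \nu_t=X(t)_\#\bigl((2R+U(s))\dd a\bigr).
\]
By Lemma~\ref{lem:paths}(ii), $\nu$ is a narrowly continuous nonnegative solution of the same continuity equation. Let $\widehat Z(t)=X_{\nu_t}$ be its path. Since $\nu_s=\mu_s$, the two paths have the same label interval, and $\widehat Z(s)=Z(s)$.

For almost every label, both paths solve $\dot\gamma=b(\gamma,t)$. Condition \eqref{eq:OSL} then gives $\partial_t(Z-\widehat Z)^2\le2(Z-\widehat Z)^2/t$ almost everywhere. As $s>0$, Gronwall's inequality yields $Z(t)=\widehat Z(t)$ for $t\ge s$. Thus $\mu_t=\nu_t$ for all $t\ge s$ in $G$. Subtracting $2R\rho_t$ gives $X(t)_\#(U(t)\dd a)=X(t)_\#(U(s)\dd a)$, that is,
\begin{equation}\label{eq:tower}
 U(t)=P_{X(t)}U(s)\qquad(s,t\in G,\ s\le t).
\end{equation}

\emph{Passage to the initial time.} Let $s\to0$ in $G$. Then $u\rho_s=Z(s)_\#\dd a-2R\rho_s$ converges narrowly to $u_0\rho_0$. Using also \eqref{eq:energy} with $\varphi=1$, we find for $\zeta\in C_b(\R)$ that
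\[
 \|U(s)-\zeta(X(s))\|^2=\int(u^2-2\zeta u+\zeta^2)\dd\rho_s
 \longrightarrow\|U_0-\zeta(X_0)\|^2.
\]
Since $\zeta(X(s))\to\zeta(X_0)$ in $L^2$, we get $\limsup\|U(s)-U_0\|\le2\|U_0-\zeta(X_0)\|$. The right side can be made arbitrarily small, so $U(s)\to U_0$ in $L^2$.

Now \eqref{eq:tower} gives $U(t)=P_{X(t)}U_0$ for $t\in G$, and \eqref{eq:XU} becomes \eqref{eq:flow}. The narrowly continuous family $X(t)_\#(U_0\dd a)=X(t)_\#(p_X(t)\dd a)$ equals $u\rho_t$ on $G$, so it is the canonical momentum. As $p_X(t)$ is a function of $X(t)$, all of \eqref{eq:push} follows.
\end{proof}

Together with Lemma~\ref{lem:paths}(i) and Corollary~\ref{cor:structure}(iii), this proves Theorem~\ref{thm:main}(c), apart from its final assertion on equal data.

\section{Quantitative stability and uniqueness}\label{sec:comparison}

Let $X$ and $Y$ be Lagrangian solutions on $[0,T]$ with data $(X_0,U_0)$ and $(Y_0,W_0)$. Assume that
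\begin{equation}\label{eq:order}
 X_0\le Y_0+d,\qquad U_0\le W_0+\delta\quad\text{a.e.},
\end{equation}
for some $d\in\R$ and $\delta\ge0$. By right continuity, the first inequality holds at every label. We shall use that $r\le r'+\delta$ implies $f(r)-f(r')\le C_f\delta$.

\subsection{Location of the maximal position gap}

To allow unbounded supports, fix $0<\varepsilon<1$ and set
\[
 S(x)=x-\varepsilon\sqrt{1+x^2},\qquad
 F(a,t)=S(X(a,t))-Y(a,t),\qquad D(t)=\sup_{0<a<M}F(a,t).
\]
Since $|S'-1|\le\varepsilon$, the function $S$ is strictly increasing and each $F(a,\cdot)$ is $3V_*$-Lipschitz. Moreover,
\begin{equation}\label{eq:coercive}
 F(a,t)\le d+2V_*t-\varepsilon|X(a,t)|.
\end{equation}
Hence $D$ is finite and Lipschitz, and $D(0)\le d$.

\begin{lemma}[A large gap is attained on an interval]\label{lem:max}
Suppose that $t>0$ and $D(t)>d+C_f\delta t$. Then $F(\cdot,t)=D(t)$ on a nonempty open interval $K$ that is a prefix of a positive fibre of $X(t)$ and a suffix of a positive fibre of $Y(t)$.
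\end{lemma}

\begin{proof}
Put $\alpha(x)=|\{X(t)<x\}|$ and $\beta(y)=|\{Y(t)\le y\}|$. The function $\alpha$ is left-continuous and $\beta$ is right-continuous. Whenever $\alpha(x)<\beta(y)$, we can apply \eqref{eq:upper} to $X$ and \eqref{eq:lower} to $Y$ on the same interval $(\alpha(x),\beta(y))$. Subtraction gives
\begin{equation}\label{eq:two-flows}
 x-y\le X_0(\beta(y)-)-Y_0(\alpha(x)+)+C_f\delta t
 \qquad\text{if }\alpha(x)<\beta(y).
\end{equation}

Since $F(\cdot,t)$ is right-continuous, it has a maximizing sequence of distinct labels $a_n$. We may take this sequence strictly monotone, with limit $c\in[0,M]$. By \eqref{eq:coercive}, the positions $x_n=X(a_n,t)$ are bounded, and then so are $y_n=Y(a_n,t)=S(x_n)-F(a_n,t)$. Both sequences are monotone. Their limits $\bar x$ and $\bar y$ are one-sided limits of $X(t)$ and $Y(t)$ at $c$, so
\[
 S(\bar x)-\bar y=D(t),\qquad\alpha(\bar x)\le c\le\beta(\bar y).
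\]
The speed bound shows that $X_0(a_n)$ and $Y_0(a_n)$ also have finite limits.

Suppose that $\alpha(\bar x)=c=\beta(\bar y)$. If $a_n\downarrow c$, then $\beta(y_n)\ge a_n>c$ and $\beta(y_n)\to c$. Applying \eqref{eq:two-flows} to $(\bar x,y_n)$ and letting $n\to\infty$ gives
\[
 \bar x-\bar y\le X_0(c+)-Y_0(c+)+C_f\delta t.
\]
If $a_n\uparrow c$, then $\alpha(x_n)\le a_n<c$ and $\alpha(x_n)\to c$. The pairs $(x_n,\bar y)$ now give
\[
 \bar x-\bar y\le X_0(c-)-Y_0(c-)+C_f\delta t.
\]
In either case $D(t)\le\bar x-\bar y\le d+C_f\delta t$, contrary to the hypothesis.

Thus $K=(\alpha(\bar x),\beta(\bar y))$ is nonempty. On $K$ we have $X(t)\ge\bar x$ and $Y(t)\le\bar y$, while $F(\cdot,t)\le S(\bar x)-\bar y$. Because $S$ is strictly increasing, this forces $X(t)=\bar x$ and $Y(t)=\bar y$ on $K$. Finally, the fibre of $X(t)$ at $\bar x$ begins at $\alpha(\bar x)$, and the fibre of $Y(t)$ at $\bar y$ ends at $\beta(\bar y)$.
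\end{proof}

\subsection{The stability estimate and uniqueness}

\begin{theorem}[Comparison principle]\label{thm:comparison}
Under \eqref{eq:order},
\[
 X(a,t)\le Y(a,t)+d+C_f\delta t\qquad(0<a<M,\ 0\le t\le T).
\]
\end{theorem}

\begin{proof}
For almost every $t\in(0,T)$, the function $D$ is differentiable at $t$, and for almost every $a$ the paths $X(a,\cdot)$ and $Y(a,\cdot)$ have derivatives $f(p_X(a,t))$ and $f(p_Y(a,t))$ at $t$. Here $p_Y(t)=P_{Y(t)}W_0$. Consider such a time with $D(t)>d+C_f\delta t$, and take $K$ from Lemma~\ref{lem:max}. Corollary~\ref{cor:structure}(i), applied to both flows, gives
\[
 p_X(t)\le\av_KU_0\le\av_KW_0+\delta\le p_Y(t)+\delta\qquad\text{on }K.
\]
As $K$ has positive length, it contains a label $a$ at which both derivative formulas hold. The nonnegative function $D-F(a,\cdot)$ vanishes at $t$, so its derivative vanishes there too. Therefore
\[
 D'(t)=S'(X(a,t))\,f(p_X(a,t))-f(p_Y(a,t))\le C_f\delta+\varepsilon V_*.
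\]

The Lipschitz function $D(t)-d-(C_f\delta+\varepsilon V_*)t$ is thus nonpositive at $t=0$ and has nonpositive derivative almost everywhere on the set where it is positive. Hence it is never positive. For each fixed $(a,t)$ we have obtained
\[
 X(a,t)-\varepsilon\sqrt{1+X(a,t)^2}-Y(a,t)\le d+(C_f\delta+\varepsilon V_*)t,
\]
and it remains to let $\varepsilon\to0$.
\end{proof}

\begin{proof}[Proof of the stability and uniqueness assertions in Theorem~\ref{thm:main}]
Let $(\rho,u)$ and $(\widetilde\rho,\widetilde u)$ be entropy solutions on $[0,T]$. By Theorem~\ref{thm:representation}, their quantiles $X$ and $Y$ are Lagrangian solutions, with initial velocities $U_0$ and $W_0=\widetilde u_0\circ X_{\widetilde\rho_0}$. Put
\[
 d=W_\infty(\rho_0/M,\widetilde\rho_0/M),\qquad\delta=\|U_0-W_0\|_{L^\infty(0,M)}.
\]
We may assume that $d<\infty$. By \eqref{eq:Winfty}, condition \eqref{eq:order} holds, and it also holds with the two flows exchanged. Theorem~\ref{thm:comparison} gives $|X-Y|\le d+C_f\delta t$ at all labels and times, which is \eqref{eq:stability}.

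For equal data $d=\delta=0$, so $X=Y$ everywhere. By \eqref{eq:push}, the two solutions have the same mass and the same canonical momentum at every time. In particular $u\rho_t=\widetilde u\rho_t$ for almost every $t$, so $u=\widetilde u$ almost everywhere for $\rho_t\dd t$. Since $T$ is arbitrary, the proof is complete.
\end{proof}

\section*{Use of generative AI}

This paper, including its proofs, was written by Claude, an AI model developed by Anthropic.

\end{document}
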